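\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
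\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title[The unstable telescope conjecture]{The unstable telescope conjecture fails for commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived category of every commutative noetherian ring of Krull dimension at least $25$, and of the polynomial ring in $24$ variables over any field, contains a torsion pair which has a right adjacent torsion pair but is not compactly generated. This gives a negative answer to the commutative noetherian case of a question of \v{S}\v{t}ov\'{\i}\v{c}ek and Posp\'{\i}\v{s}il. The same construction shows that the compactly generated torsion pairs over $\Q[x_1,\dots,x_{24}]$ encode the module classes of finite type over every countable $\Q$-algebra. Finally, we prove that no algorithm decides whether one finitely generated module over this ring is a summand of an iterated extension of copies of another.
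\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper deals with torsion pairs in the derived category $\Der(R)$ of a commutative noetherian ring, with no closure under suspension or desuspension assumed. Our goal is to show that the telescope conjecture is false for them, and that the compactly generated ones are as complicated as the representation theory of arbitrary algebras.

\smallskip

Torsion pairs which are closed under a shift are governed by the prime spectrum. Neeman~\cite{Nee92} proved that the smashing localizations of $\Der(R)$ are compactly generated and correspond to the specialization closed subsets. Alonso, Jerem\'{\i}as and Saor\'{\i}n~\cite{AJS} classified the compactly generated $t$-structures by filtrations of such subsets, and \v{S}\v{t}ov\'{\i}\v{c}ek and Posp\'{\i}\v{s}il~\cite{SP} did the same for co-$t$-structures.

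The paper~\cite{SP} also develops a theory of arbitrary compactly generated torsion pairs. It shows that they correspond to the classes of compact objects closed under extensions and summands. It also shows that each such pair $(\X,\Y)$ has a right adjacent pair $(\Y,\mathcal Z)$; one then calls $\Y$ a TTF class. The converse, that every pair with a right adjacent pair is compactly generated, is the \emph{unstable telescope conjecture} of~\cite[Question 3.12]{SP}. It was known to fail for some non-noetherian rings~\cite{Kel94}, and it was suggested in~\cite{SP} that it may hold for commutative noetherian ones.

Later work supported this. Hrbek and Nakamura~\cite{HN} proved that every homotopically smashing $t$-structure on $\Der(R)$ is compactly generated. There are analogous theorems for hereditary rings~\cite{AH}, for commutative rings with noetherian stalks~\cite{HHZ} and for Dynkin quivers over commutative noetherian rings~\cite{Sab}, while the counterexamples in~\cite{BH} are not noetherian. All these results concern classes closed under a shift, as does the recent classification of semi-Bousfield classes over regular schemes~\cite{HHL}. Without that assumption we prove the following.

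\begin{enumerate}
\item If $\depth R_\p\ge 24$ for some prime $\p$, then $\Der(R)$ contains a TTF class which is not compactly generated (Theorem~\ref{thm:main}). This applies to all rings of Krull dimension at least $25$ and to $k[x_1,\dots,x_{24}]$ for any field~$k$. The class is definable. It can be chosen to be cohomologically bounded, or to be invariant under $\Sigma^{20}$.
\item Let $k$ be $\Q$ or $\mathbb F_p$ and let $A$ be any countable $k$-algebra. There is a compactly generated class in $\Der(k[x_1,\dots,x_{24}])$ with an exact functor onto $\Mod A$, such that the preimage of a class of modules is compactly generated exactly when that class is of finite type (Theorem~\ref{thm:algebras}).
\item For finitely generated modules $M$ and $L$ over $\Q[x_1,\dots,x_{24}]$, it is undecidable whether $M$ lies in the closure of $L$ under extensions and summands. The same holds for perfect complexes (Theorem~\ref{thm:undecidable}).
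\end{enumerate}

Thus the classifications of~\cite{Nee92,AJS,SP} have no effective extension to all compactly generated torsion pairs, even over a polynomial ring. We have not tried to minimize the number $24$, and we do not settle the conjecture for rings of small dimension.

The idea is as follows. A perfect complex $C$ imposes on $Y\in\Der(R)$ the condition $H^0(C\Lo Y)=0$. If all shifts of this condition in one direction are imposed too, only one end of the cohomology of $C\Lo Y$ matters. A single degree in the middle can carry far more information. To each face $\sigma$ of a two-dimensional simplicial complex we attach a quotient $R_\sigma$ of $R$ by a regular sequence, and a truncated free resolution $N_\sigma$ of the residue field over $R_\sigma$. Given a representation $W$ of the poset of faces, we glue the corresponding local cohomology complexes to an object $T(W)$. Then $N_\sigma\Lo T(W)$ has cohomology $W_\sigma$ in degree $0$ and no cohomology in degrees $\pm1$. The remaining cohomology is too far away to affect our conditions.

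What we transport to $\Der(R)$ in order to prove (i) is a form of Keller's counterexample~\cite{Kel94}, an idempotent ideal contained in the radical (see~\cite{Kr05} for the general role of idempotent ideals). It appears here as the class of ephemeral persistence modules of~\cite{CCS}. The encoding of an algebra by invertibility conditions, which we use for (ii), is in the spirit of~\cite{NRS}. The new ingredient is the passage from diagrams to complexes over a noetherian ring.

\smallskip

Section~\ref{sec:prelim} collects terminology and two reductions. The construction occupies Section~\ref{sec:construction}. We deduce (i) in Section~\ref{sec:counter}, (ii) in Section~\ref{sec:universal} and (iii) in Section~\ref{sec:undecidable}.

\section{Hom-orthogonal pairs and TTF classes}
\label{sec:prelim}

\subsection{Terminology}

Throughout, $R$ is a commutative noetherian ring, and unadorned tensor products are taken over $R$ unless we say otherwise. Complexes are graded cohomologically. We write $\Der^{\ge a}$ and $\Der^{[a,b]}$ for the complexes with cohomology in the indicated degrees. The compact objects of $\Der(R)$ are the perfect complexes. They form the subcategory $\Der(R)^c$, which carries the duality $C^*=\mathbf R\!\Hom_R(C,R)$.

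For a class $\clS\subseteq\Der(R)$ we put $\clS^\perp=\{Y\mid \Hom(S,Y)=0\text{ for all }S\in\clS\}$, and we define ${}^\perp\clS$ dually. As in~\cite{SP}, a pair $(\X,\Y)$ is \emph{Hom-orthogonal} if $\Y=\X^\perp$ and $\X={}^\perp\Y$. It is \emph{complete}, or a \emph{torsion pair}, if moreover every object $Z$ fits into a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\Y$.

\begin{definition}
A class $\Y\subseteq\Der(R)$ is called
\begin{enumerate}
\item \emph{generated by a set} if $\Y=\clS^\perp$ for a set $\clS$, and \emph{compactly generated} if $\clS$ can be chosen in $\Der(R)^c$;
\item \emph{definable} if there is a set $F$ of morphisms in $\Der(R)^c$ such that $\Y$ consists of the objects $Y$ with $\Hom(f,Y)=0$ for all $f\in F$;
\item a \emph{TTF class} if $({}^\perp\Y,\Y)$ and $(\Y,\Y^\perp)$ are complete Hom-orthogonal pairs.
\end{enumerate}
\end{definition}

Compactly generated classes are definable, as one sees by taking identity morphisms for $F$. A TTF class which is not compactly generated is a counterexample to the unstable telescope conjecture.

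\begin{notation}
For $\clS\subseteq\Der(R)^c$, we denote by $\ext\clS$ the closure of $\clS$ under extensions and summands, and we put
\[ \clS^\top=\{Y\in\Der(R)\mid H^0(C\Lo Y)=0\text{ for all }C\in\clS\}. \]
Since $H^0(C\Lo Y)\cong\Hom(C^*,Y)$, the compactly generated classes are exactly the classes $\clS^\top$. We use $\ext$ in the same sense for finitely generated modules.
\end{notation}

We need two facts from the literature.

\begin{proposition}\label{prop:known}~
\begin{enumerate}
\item Let $\clS\subseteq\Der(R)^c$ and $C\in\Der(R)^c$. Then $\clS^\top\subseteq C^\top$ if and only if $C\in\ext\clS$.
\item A class which is definable and generated by a set is a TTF class.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\cite[Theorem 3.7(ii)]{SP} we have ${}^\perp(\clS^\perp)\cap\Der(R)^c=\ext\clS$ for every set $\clS$ of compact objects. Dualizing gives (i).

A Hom-orthogonal pair in $\Der(R)$ which is generated by a set is complete. This is due to~\cite{SaSt}; see~\cite[Proposition 1.13, Remark 2.15 and Lemma 3.4]{SP}. By~\cite[Proposition 5.7]{LV}, the right hand class of a complete pair is a TTF class as soon as it is closed under coproducts and pure quotients. Definable classes have both closure properties.
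\end{proof}

\subsection{Two reductions}

For a prime ideal $\p$ we regard $\Der(R_\p)$ as a full subcategory of $\Der(R)$.

\begin{lemma}\label{lem:localize}
Suppose that $\Y\subseteq\Der(R_\p)$ is definable and generated by a set, but not compactly generated. Then the same is true of $\Y$ as a class in $\Der(R)$.
\end{lemma}

\begin{proof}
We have $\Der(R_\p)=\mathcal K^\perp$, where $\mathcal K$ consists of all shifts of the complexes $R\overset{s}\to R$ with $s\notin\p$. Hence $\Y$ is generated by a set in $\Der(R)$. By clearing denominators, every morphism in $\Der(R_\p)^c$ is isomorphic to the localization of a morphism in $\Der(R)^c$. So $\Y$ is definable in $\Der(R)$. Finally, if $\Y=\clS^\perp$ with $\clS\subseteq\Der(R)^c$, then the localizations of the objects of $\clS$ generate $\Y$ in $\Der(R_\p)$.
\end{proof}

The next lemma goes back to Bass~\cite{Bass}. We include the short argument.

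\begin{lemma}\label{lem:depth}
If $\dim R\ge d+1$, then $\depth R_\p\ge d$ for some prime $\p$.
\end{lemma}

\begin{proof}
We may assume that $(R,\m)$ is local of dimension $n\ge d+1$. By induction on $i\le n-1$ we find a prime $\q$ with $\dim R/\q=n-i$ and $\depth R_\q\ge i$. The case $i=0$ is clear.

Suppose that $\q$ is given and $i\le n-2$. Choose $s\in\m\setminus\q$ such that $\Ext^j_R(R/\q,R)_s$ is zero for $j<i$ and free over $(R/\q)_s$ for $j=i$. Choose $x$ so that $s,x$ is part of a system of parameters of $R/\q$, and a prime $\p\supseteq\q+(x)$ with $\dim R/\p=n-i-1$. Then $s\notin\p$. The exact sequence $0\to R/\q\overset{x}\to R/\q\to R/(\q,x)\to0$ now gives $\Ext^j_R(R/(\q,x),R)_\p=0$ for $j\le i$. Hence $\depth R_\p\ge i+1$.
\end{proof}

\section{Simplicial complexes inside the derived category}
\label{sec:construction}

\subsection{Representations of simplicial complexes}

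In this section $\Delta$ is an abstract simplicial complex of dimension at most $2$ with at most countably many vertices. We identify $\Delta$ with the poset of its non-empty faces. So each $\sigma\in\Delta$ is a set of one, two or three vertices.

Let $\Lambda$ be a commutative ring. A \emph{representation} of $\Delta$ over $\Lambda$ is a functor $W\colon\Delta\to\Mod\Lambda$. These form the category $\Rep_\Lambda\Delta$, and we call $W$ \emph{flat} if all the modules $W_\sigma$ are flat. Contravariant functors are called \emph{corepresentations}.

Each $\sigma\in\Delta$ determines a projective representation $P_\sigma$, with value $\Lambda$ at the faces containing $\sigma$ and $0$ elsewhere. It also determines a projective corepresentation $P^\sigma$, with value $\Lambda$ at the faces contained in $\sigma$ and $0$ elsewhere. Note that $\Hom(P^\sigma,P^\tau)$ is $\Lambda$ if $\sigma\subseteq\tau$ and is zero otherwise.

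If $E$ is a complex of finite direct sums of corepresentations $P^\sigma$ and $W$ is a representation, we obtain a complex $E(W)$ by replacing each $P^\sigma$ with $W_\sigma$. If $W$ takes values in complexes, then $E(W)$ denotes the resulting total complex.

\begin{definition}
A \emph{test complex} is a complex $E^{-1}\to E^0\to E^1$ of finite direct sums of corepresentations $P^\sigma$. A class $\clD\subseteq\Rep_\Lambda\Delta$ is \emph{of finite type} if there is a set $\mathcal E$ of test complexes with $\clD=\{W\mid H^0(E(W))=0\text{ for all }E\in\mathcal E\}$.
\end{definition}

For example, take a map between finite sums of modules $W_\sigma$ whose components are scalar multiples of structure maps. Its injectivity is expressed by a test complex, and so is its surjectivity.

We shall use the normalized bar construction. For a complex $M$ of corepresentations and a representation $W$, let $M\boxtimes W$ be the total complex of
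\[
\bigoplus_{\rho_0\subsetneq\rho_1\subsetneq\rho_2}M_{\rho_2}\otimes_\Lambda W_{\rho_0}\la
\bigoplus_{\rho_0\subsetneq\rho_1}M_{\rho_1}\otimes_\Lambda W_{\rho_0}\la
\bigoplus_{\rho_0}M_{\rho_0}\otimes_\Lambda W_{\rho_0}.
\]
The three columns are placed in degrees $-2,-1,0$. The maps are the alternating sums of the maps which delete one $\rho_i$.

\begin{lemma}\label{lem:bar}
Let $W$ be a flat representation.
\begin{enumerate}
\item The functor $-\boxtimes W$ is exact and preserves quasi-isomorphisms. If $M\in\Der^{[a,b]}$, where $-\infty\le a\le b\le\infty$, then $M\boxtimes W\in\Der^{[a-2,b]}$.
\item The functor $M\boxtimes-$ preserves short exact sequences of flat representations.
\item For a complex $L$ of $\Lambda$-modules, the augmentation $(L\otimes_\Lambda P^\sigma)\boxtimes W\to L\otimes_\Lambda W_\sigma$ is a quasi-isomorphism, natural in $L$ and $\sigma$.
\end{enumerate}
\end{lemma}

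\begin{proof}
Parts (i) and (ii) follow from flatness and the fact that there are three columns. The complex $P^\sigma\boxtimes W$ involves only chains of faces of $\sigma$. Appending $\sigma$ to each chain which does not already end in $\sigma$ gives, up to sign, a contraction of the augmented complex $P^\sigma\boxtimes W\to W_\sigma$. This proves (iii).
\end{proof}

Suppose now that the vertices of $\Delta$ are totally ordered. We call $W$ \emph{persistent} if $W_\sigma\to W_\tau$ is bijective whenever $\sigma\subseteq\tau$ and $\max\sigma=\max\tau$. The persistent representations form a class of finite type. If $W$ is persistent and $u<v$ span an edge, we define $t_{vu}\colon W_u\to W_v$ to be the map $W_u\to W_{\{u,v\}}$ followed by the inverse of $W_v\to W_{\{u,v\}}$.

\begin{lemma}\label{lem:persistent}
The assignment $W\mapsto(W_v,t_{vu})$ is an equivalence from the persistent representations to the category of families of modules $W_v$ and maps $t_{vu}$ which satisfy $t_{wu}=t_{wv}t_{vu}$ for each face $\{u<v<w\}$.
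\end{lemma}

\begin{proof}
For a face $\tau=\{u<v<w\}$, write $i_u,i_v,i_w$ for the structure maps from the vertices to $W_\tau$. Then $i_wt_{wu}=i_u=i_vt_{vu}=i_wt_{wv}t_{vu}$, and $i_w$ is bijective. Conversely, a family as in the statement defines a persistent representation by $\sigma\mapsto W_{\max\sigma}$. The structure maps $W_{\max\sigma}\to W_\sigma$ show that the two constructions are mutually quasi-inverse.
\end{proof}

\subsection{The complexes $N_\sigma$ and $\Gamma_\sigma$}

For the rest of the section we work under the following assumption.

\begin{hypothesis}\label{hyp}
The ring $R$ has a maximal ideal $\m$ with $\depth R_\m\ge24$. We put $k=R/\m$.
\end{hypothesis}

We fix $y_1,y_2,\ldots\in\m$ such that every subsequence of length at most $24$ is a regular sequence. Such elements exist by prime avoidance. Indeed, given $y_1,\dots,y_n$, the ideal $\m$ is not associated to the quotient of $R$ by any $23$ or fewer of them, so we can choose $y_{n+1}\in\m$ outside all associated primes of these quotients.

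We assign to the vertices of $\Delta$ pairwise disjoint blocks of six of the $y_i$. For $\sigma\in\Delta$ let $y_\sigma$ be the union of the blocks of its vertices, and put
\[ R_\sigma=R/(y_\sigma),\qquad \Gamma_\sigma=\bigotimes_{y\in y_\sigma}\big(R\to R[y^{-1}]\big). \]
The module $R_\sigma$ has finite projective dimension over $R$. The \v{C}ech complex $\Gamma_\sigma$ consists of flat modules in degrees $0,\dots,6|\sigma|$ and computes local cohomology with respect to $(y_\sigma)$. The projections $\Gamma_\tau\to\Gamma_\sigma$ for $\sigma\subseteq\tau$ make $\Gamma$ a complex of corepresentations over $R$.

\begin{lemma}\label{lem:cech}
Let $\rho,\sigma\in\Delta$. If $\rho\subseteq\sigma$, then $R_\sigma\otimes\Gamma_\rho=R_\sigma$. Otherwise $R_\sigma\otimes\Gamma_\rho\in\Der^{\ge6}$. Moreover, $\Gamma_\rho\in\Der^{[6,18]}$.
\end{lemma}

\begin{proof}
If $\rho\subseteq\sigma$, the elements of $y_\rho$ are zero in $R_\sigma$, and the claim follows. Otherwise pick $v\in\rho\setminus\sigma$. The set $y_\sigma\cup y_v$ has at most $24$ elements, so its Koszul complex has no higher homology. That complex is quasi-isomorphic to the Koszul complex of $y_v$ on $R_\sigma$. Hence $(y_v)$ has grade $6$ on $R_\sigma$, and $(y_\rho)$ has grade at least $6$. Local cohomology vanishes below the grade. The same argument applies with $R$ in place of $R_\sigma$.
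\end{proof}

\begin{lemma}\label{lem:N}
There is a functor $\sigma\mapsto N_\sigma$ from $\Delta$ to complexes of $R$-modules with the following properties.
\begin{enumerate}
\item Each $N_\sigma$ is a complex of finitely generated free $R_\sigma$-modules in degrees $-2,-1,0$. In particular, it is perfect over $R$.
\item We have $H^{-1}(N_\sigma)=0$, and $\sigma\mapsto H^0(N_\sigma)$ is the constant representation~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the representations $M$ for which each $M_\sigma$ is a finitely generated $R_\sigma$-module. Let $F_\rho$ be the one with value $R_\sigma$ at $\sigma\supseteq\rho$ and $0$ elsewhere. Choosing $n_\rho$ generators of each $M_\rho$ gives an epimorphism $\bigoplus_\rho F_\rho^{n_\rho}\to M$. The value of its domain at $\sigma$ is a finitely generated free $R_\sigma$-module, because $\sigma$ has finitely many faces. So the kernel is again of the same kind. We apply this three times, starting with the constant representation~$k$.
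\end{proof}

\subsection{The functors $\Phi$ and $T$}

We can now relate $\Der(R)$ to representations of $\Delta$.

\begin{notation}\label{not:main}
Put $\N=\{\Sigma^jN_\sigma\mid\sigma\in\Delta,\ -1\le j\le1\}$ and
\[ \Y_\Delta=\{Y\in\Der(R)\mid H^{-1}(N_\sigma\Lo Y)=0=H^1(N_\sigma\Lo Y)\text{ for all }\sigma\in\Delta\}. \]
Define $\Phi\colon\Y_\Delta\to\Rep_R\Delta$ by $\Phi(Y)_\sigma=H^0(N_\sigma\Lo Y)$. For a flat representation $W$ over $R$ put $T(W)=\Gamma\boxtimes W$.
\end{notation}

The class $\Y_\Delta$ is compactly generated, and $\Phi^{-1}(0)=\N^\top$. The functor $\Phi$ is exact, in the sense that it takes a triangle with three terms in $\Y_\Delta$ to a short exact sequence. By Lemmas~\ref{lem:bar} and~\ref{lem:cech}, $T(W)$ is a complex of flat modules in degrees $-2,\dots,18$ which lies in $\Der^{[4,18]}$, and $T$ preserves short exact sequences. The following computation is the core of the paper.

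\begin{proposition}\label{prop:PhiT}
For every flat representation $W$ over $R$ we have $T(W)\in\Y_\Delta$ and $\Phi(T(W))\cong k\otimes W$.
\end{proposition}

\begin{proof}
We have $N_\sigma\Lo T(W)=(N_\sigma\otimes\Gamma)\boxtimes W$. By Lemma~\ref{lem:cech}, $N_\sigma\otimes\Gamma_\rho=N_\sigma$ for $\rho\subseteq\sigma$. The structure maps of a corepresentation go from larger faces to smaller ones, so these values form a subobject. We get an exact sequence of complexes of corepresentations
\begin{equation}\label{eq:key}
0\la N_\sigma\otimes P^\sigma\la N_\sigma\otimes\Gamma\la Q^\sigma\la0,
\end{equation}
which is natural in $\sigma$. The value of $Q^\sigma$ at $\rho$ is zero if $\rho\subseteq\sigma$ and is $N_\sigma\otimes\Gamma_\rho$ otherwise. Since $N_\sigma$ consists of free $R_\sigma$-modules in degrees $-2,-1,0$, Lemma~\ref{lem:cech} gives $Q^\sigma\in\Der^{\ge4}$.

Now apply $-\boxtimes W$ to~\eqref{eq:key}. By Lemma~\ref{lem:bar}, the first term becomes quasi-isomorphic to $N_\sigma\otimes W_\sigma$ and the third lies in $\Der^{\ge2}$. Hence
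\[ H^j(N_\sigma\Lo T(W))\cong H^j(N_\sigma)\otimes W_\sigma\qquad\text{for }j\le1, \]
naturally in $\sigma$. It remains to use Lemma~\ref{lem:N}(ii).
\end{proof}

Next we show that conditions on $\Phi(Y)$ are orthogonality conditions on $Y$.

\begin{lemma}\label{lem:lift}~
\begin{enumerate}
\item For a test complex $E$ over $R$, the complex $E(N)$ is perfect and lies in $\Der^{\ge-3}$. For $Y\in\Y_\Delta$ we have $H^0(E(N)\Lo Y)\cong H^0(E(\Phi Y))$.
\item For each $J\in\Rep_R\Delta$ there is $X_J\in\Der(R)$ with $\Hom(X_J,Y)\cong\Hom(J,\Phi Y)$ for all $Y\in\Y_\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complex $E(N)$ has a three-step filtration with factors $\Sigma^{-i}E^i(N)$ for $i=-1,0,1$. This gives the first claim, and a spectral sequence with initial terms $H^j(E^i(N)\Lo Y)$ converging to $H^{i+j}(E(N)\Lo Y)$. The rows $j=\pm1$ vanish and the row $j=0$ is $E(\Phi Y)$. As there are only three columns, the second claim follows.

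(ii) Choose a presentation $\bigoplus_bP_{\tau_b}\to\bigoplus_aP_{\sigma_a}\to J\to0$. The first map is given by scalars $r_{ab}$. For each $b$ only finitely many of them are non-zero, and $r_{ab}\ne0$ implies $\sigma_a\subseteq\tau_b$. The same scalars and the duals of the maps $N_{\sigma_a}\to N_{\tau_b}$ define a morphism $g\colon\bigoplus_bN_{\tau_b}^*\to\bigoplus_aN_{\sigma_a}^*$. Let $X_J$ be its cone. For $Y\in\Y_\Delta$ we get an exact sequence
\[ 0=\prod_bH^{-1}(N_{\tau_b}\Lo Y)\la\Hom(X_J,Y)\la\prod_a\Phi(Y)_{\sigma_a}\la\prod_b\Phi(Y)_{\tau_b}. \]
The kernel of the last map is $\Hom(J,\Phi Y)$.
\end{proof}

\section{A TTF class which is not compactly generated}
\label{sec:counter}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative noetherian ring which has a prime ideal $\p$ with $\depth R_\p\ge24$; for instance, any commutative noetherian ring with $\dim R\ge25$. Then $\Der(R)$ contains a definable TTF class which is not compactly generated. It can be chosen to be contained in $\Der^{[4,18]}$. It can also be chosen to be invariant under $\Sigma^{20}$.
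\end{theorem}

The proof needs some preparation. We assume Hypothesis~\ref{hyp} and take for $\Delta$ the set of all non-empty subsets of $\Q$ with at most three elements, with the usual order on the vertices. By Lemma~\ref{lem:persistent}, a persistent representation of $\Delta$ is the same as a functor $(\Q,\le)\to\Mod R$. We call it \emph{ephemeral} if $t_{rq}=0$ for all $q<r$, and we put
\[ \Y=\{Y\in\Y_\Delta\mid\Phi(Y)\text{ is persistent and ephemeral}\}. \]
For a convex subset $I\subseteq\Q$, let $W^I$ be the flat persistent representation with value $R$ at $\sigma$ if $\max\sigma\in I$ and $0$ otherwise. Its structure maps between non-zero values are identities.

\begin{lemma}\label{lem:Y}
The class $\Y$ is definable and generated by a set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}(i), the objects $Y\in\Y_\Delta$ with $\Phi(Y)$ persistent form a compactly generated class. For such $Y$, the map $t_{rq}$ is zero if and only if the map $H^0(N_{\{q\}}\Lo Y)\to H^0(N_{\{q,r\}}\Lo Y)$ is zero. So $\Y$ is definable.

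Put $J_q=W^{(q,\infty)}$ for $q\in\Q$. By Lemma~\ref{lem:lift}(ii), it now suffices to show that a persistent representation $W$ is ephemeral if and only if $\Hom(J_q,W)=0$ for all $q$. A morphism $J_q\to W$ is a family of elements $w_r\in W_r$, for $r>q$, with $t_{sr}(w_r)=w_s$ whenever $q<r<s$. Suppose that $W$ is ephemeral. For each $s>q$ there is a rational number $r$ with $q<r<s$, so $w_s=0$. Conversely, each $w\in W_q$ gives such a family $w_r=t_{rq}(w)$. Hence $\Hom(J_q,W)=0$ forces $t_{rq}=0$ for all $r>q$.
\end{proof}

By Proposition~\ref{prop:PhiT}, the representation $\Phi(T(W^\Q))$ is constant with value $k$. So $T(W^\Q)\notin\Y$. However, compact objects cannot separate $T(W^\Q)$ from $\Y$. We prove this in a form which allows for additional conditions; the case $\U=\emptyset$ already disproves the conjecture.

\begin{proposition}\label{prop:closure}
Let $\U$ be a set of perfect complexes such that $T(W)\in\U^\top$ for all flat representations $W$. Then every compactly generated class containing $\Y\cap\U^\top$ contains $T(W^\Q)$.
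\end{proposition}

\begin{proof}
Let $C$ be a perfect complex with $\Y\cap\U^\top\subseteq C^\top$. We have to show that $T(W^\Q)\in C^\top$. Since $\N^\top=\Phi^{-1}(0)\subseteq\Y$, Proposition~\ref{prop:known}(i) gives $C\in\ext(\N\cup\U)$. Only finitely many objects are needed to build $C$. So there is a finite set $F\subseteq\Q$ with $C\in\ext(\N_F\cup\U)$, where
\[ \N_F=\{\Sigma^jN_\sigma\mid\sigma\in\Delta,\ \sigma\subseteq F,\ -1\le j\le1\}. \]

The points of $F$ and the open intervals which they cut out partition $\Q$ into convex sets $I_0<I_1<\dots<I_n$. The subrepresentations $W^{I_j\cup\dots\cup I_n}$ form a finite filtration of $W^\Q$ with factors $W^{I_j}$. Since $T$ is exact and $C^\top$ is closed under extensions, it suffices to prove that $T(W^I)\in C^\top$ for each $I=I_j$. There are two cases, and in both we use Proposition~\ref{prop:PhiT}.

If $I$ is a point of $F$, then $k\otimes W^I$ is ephemeral. Hence $T(W^I)\in\Y\cap\U^\top\subseteq C^\top$.

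If $I$ is disjoint from $F$, then $W^I_\sigma=0$ for all $\sigma\subseteq F$. Hence $T(W^I)\in(\N_F\cup\U)^\top\subseteq C^\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The remark on the Krull dimension is Lemma~\ref{lem:depth}. By Proposition~\ref{prop:known}(ii), we need classes which are definable and generated by a set, but not compactly generated. By Lemma~\ref{lem:localize} we may replace $R$ with $R_\p$ and assume Hypothesis~\ref{hyp}.

The three classes
\[ \Y,\qquad\Y'=\Y\cap\Der^{[4,18]},\qquad\Y''=\bigcap_{i\in\Z}\Sigma^{20i}\Y \]
are definable and generated by a set, by Lemma~\ref{lem:Y}. None of them contains $T(W^\Q)$. It remains to see that each of them contains $\Y\cap\U^\top$ for a set $\U$ as in Proposition~\ref{prop:closure}.

For $\Y$ we take $\U=\emptyset$. For $\Y'$ we take $\U=\{\Sigma^jR\mid j<4\text{ or }j>18\}$, so that $\U^\top=\Der^{[4,18]}$. For $\Y''$ we take $\U=\bigcup_{i\ne0}\Sigma^{20i}\N$. In this last case $T(W)\in\U^\top$ because $N_\sigma\otimes T(W)$ is concentrated in degrees $-4,\dots,18$. Moreover, $\U^\top\subseteq\Sigma^{20i}\Y$ for all $i\ne0$ because $\N^\top\subseteq\Y$.
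\end{proof}

\begin{remark}
A definable TTF class in $\Der(R)$ which is closed under $\Sigma^{-1}$ is the coaisle of a homotopically smashing $t$-structure. It is therefore compactly generated by~\cite[Theorem 1.1]{HN}. The class $\Y''$ shows that closure under both $\Sigma^{20}$ and $\Sigma^{-20}$ is not enough.
\end{remark}

\section{Universality of compactly generated pairs}
\label{sec:universal}

In this section $k$ is a field, and $R$ is a $k$-algebra which satisfies Hypothesis~\ref{hyp} with residue field $R/\m=k$. The main example is $R=k[x_1,\dots,x_{24}]$.

We regard $\Phi$ as a functor $\Y_\Delta\to\Rep_k\Delta$. For $W\in\Rep_k\Delta$ we abbreviate $T(R\otimes_kW)$ to $T(W)$. This is $\Gamma\boxtimes W$, with the bar construction now formed over $k$. Proposition~\ref{prop:PhiT} says that $\Phi(T(W))\cong W$, so $\Phi$ is essentially surjective. All classes below are assumed to be closed under isomorphisms.

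\subsection{Classes of finite type}

The functor $\Phi$ detects compact generation exactly.

\begin{theorem}\label{thm:transfer}
Let $\Delta$ be a simplicial complex of dimension at most $2$ with at most countably many vertices, and let $\clD\subseteq\Rep_k\Delta$. Then $\Phi^{-1}(\clD)\subseteq\Der(R)$ is compactly generated if and only if $\clD$ is of finite type.
\end{theorem}

\begin{proof}
The `if' part follows from Lemma~\ref{lem:lift}(i). Suppose conversely that $\Phi^{-1}(\clD)=\clS^\top$ with $\clS\subseteq\Der(R)^c$. Then $0\in\clD$, so $\N^\top\subseteq\clS^\top$, and $\clS\subseteq\ext\N$ by Proposition~\ref{prop:known}(i). A representation $W$ lies in $\clD$ if and only if $T(W)\in\clS^\top$. It is thus enough to find, for each $C\in\ext\N$, a test complex $E$ over $k$ with
\[ H^0(C\Lo T(W))\cong H^0(E(W))\qquad\text{for all }W\in\Rep_k\Delta. \]

Put $\Psi(C)=C\otimes\Gamma$. Since $\Gamma$ is a bounded complex with flat values, $\Psi$ is a triangulated functor from $\Der(R)$ to the derived category of corepresentations over $k$. We have $C\Lo T(W)=\Psi(C)\boxtimes W$.

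Call a corepresentation $M$ \emph{finite} if $\bigoplus_\rho M_\rho$ is finite dimensional. The finite corepresentations form a Serre subcategory. It contains the $P^\sigma$, and each of its objects is a quotient of a finite sum of them. By~\eqref{eq:key} and the fact that $Q^\sigma\in\Der^{\ge4}$, the corepresentation $H^j\Psi(N_\sigma)$ is $P^\sigma$ for $j=0$ and is zero for $j=-1,1,2,3$. It follows that $H^0\Psi(C)$, $H^1\Psi(C)$ and $H^2\Psi(C)$ are finite for $C\in\N$, and hence for all $C\in\ext\N$.

Let $B=\tau^{\ge0}\tau^{\le2}\Psi(C)$. By Lemma~\ref{lem:bar}(i), the complex $\tau^{\ge3}\Psi(C)\boxtimes W$ has cohomology in positive degrees only, and $\tau^{\le-1}\Psi(C)\boxtimes W$ in negative degrees only. Therefore
\[ H^0(\Psi(C)\boxtimes W)\cong H^0(B\boxtimes W). \]
The cohomology of $B$ is bounded and finite. So $B$ is quasi-isomorphic to a bounded above complex $E'$ of finite sums of corepresentations $P^\sigma$. By Lemma~\ref{lem:bar}(i) and~(iii), $B\boxtimes W$ is quasi-isomorphic to $E'(W)$. We take for $E$ the part of $E'$ in degrees $-1,0,1$.
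\end{proof}

\subsection{Arbitrary countable algebras}

Let $A$ be a ring, not necessarily commutative, and let $\Mod A$ be the category of left $A$-modules. A class $\clD\subseteq\Mod A$ is \emph{of finite type} if it has the form $\clS^\perp\cap\Mod A$ for a set $\clS$ of compact objects of $\Der(A)$. Equivalently, $\clD$ is defined by the exactness of a set of sequences
\begin{equation}\label{eq:matrices}
M^l\overset{b}\la M^m\overset{c}\la M^n,
\end{equation}
where $b$ and $c$ are matrices over $A$ with $cb=0$. Indeed, $\Hom(S,M)$ depends only on three consecutive terms of a complex of finitely generated projectives representing $S$. These can be made free by adding summands which do not change $\Hom(S,M)$.

\begin{theorem}\label{thm:algebras}
Suppose that $k$ is $\Q$ or $\mathbb F_p$, and let $A$ be a countable $k$-algebra. There are a compactly generated class $\Y_A\subseteq\Der(R)$ and an exact, essentially surjective functor $\Phi_A\colon\Y_A\to\Mod A$ with the following property: a class $\clD\subseteq\Mod A$ is of finite type if and only if $\Phi_A^{-1}(\clD)$ is compactly generated.

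In particular, the poset of classes of finite type in $\Mod A$ embeds into the poset of compactly generated classes in $\Der(R)$.
\end{theorem}

We first encode $A$ in a simplicial complex. The vertices are the natural numbers. We label each vertex $v$ by an integer $n_v\ge0$, and each pair $u<v$ by an $n_v\times n_u$ matrix $a_{vu}$ over $A$, so that the following holds.
\begin{itemize}
\item[$(*)$] Given a finite set $U$ of vertices, an integer $n\ge0$ and $n\times n_u$ matrices $b_u$ for $u\in U$, there is a vertex $v$, larger than all elements of $U$, such that $n_v=n$ and $a_{vu}=b_u$ for all $u\in U$.
\end{itemize}
There are countably many such requirements, and each new vertex can be used to meet one of them. So a labelling exists.

Let $\Delta$ consist of all vertices, all edges, and those triples $\{u<v<w\}$ for which $a_{wu}=a_{wv}a_{vu}$. By Lemma~\ref{lem:persistent}, an $A$-module $M$ defines a persistent representation $\iota M$ with $(\iota M)_v=M^{n_v}$ and $t_{vu}=a_{vu}$.

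\begin{lemma}\label{lem:encode}
The functor $\iota\colon\Mod A\to\Rep_k\Delta$ is exact and fully faithful. A class $\clD\subseteq\Mod A$ is of finite type if and only if the essential image $\iota\clD$ is of finite type.
\end{lemma}

\begin{proof}
Exactness is clear. Let $\R$ be the class of persistent representations $W$ with the following two properties.
\begin{itemize}
\item[(a)] The map $t_{vu}$ is bijective whenever $a_{vu}$ is an identity matrix.
\item[(b)] If $n=n_u$ and $a_{v_1u},\dots,a_{v_nu}$ are the coordinate projections, then the map $W_u\to\bigoplus_iW_{v_i}$ is bijective. For $n=0$ this means $W_u=0$.
\end{itemize}
The class $\R$ is of finite type and contains the image of $\iota$. We show that $\iota$ is an equivalence onto $\R$. Let $W\in\R$. Every vertex chosen below exists by~$(*)$.

If $n_u=n_{u'}$, choose $v$ with $a_{vu}=a_{vu'}=1$ and identify $W_u$ with $W_{u'}$ by $t_{vu'}^{-1}t_{vu}$. Any finitely many vertices of the same size are joined by identity labels to a common larger vertex. The triangle relations then show that these identifications do not depend on $v$ and are transitive. They also show that $t_{vu}$ becomes the identity when $a_{vu}=1$. We write $W(n)$ for the common value of the $W_u$ with $n_u=n$.

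Next, $t_{vu}$ depends only on the matrix $b=a_{vu}$. If $a_{v'u}=b$ too, choose $w$ with $a_{wv}=a_{wv'}=1$ and $a_{wu}=b$. Then $t_{vu}=t_{wu}=t_{v'u}$, so the target vertex does not matter. If $n_{u'}=n_u$, choose $x$ with $a_{xu}=a_{xu'}=1$, and then $w$ with $a_{wx}=a_{wu}=a_{wu'}=b$. Then $t_{wu}=t_{wx}=t_{wu'}$, so the source vertex does not matter either.

We obtain a map $W(b)$ for each matrix $b$. Any two composable matrices $b,c$ occur as the labels $a_{vu},a_{wv}$ of a face $\{u<v<w\}$, so $W(cb)=W(c)W(b)$. Thus $W$ is a functor on the category of matrices over $A$. By (b) it preserves finite products, so it is additive. Hence $M=W(1)$ is an $A$-module and $W\cong\iota M$. The two actions of $k$ on $M$ agree because $k$ is a prime field. A morphism in $\R$ commutes with all maps $t_{vu}$, so it is a natural transformation of these functors. This shows that $\iota$ is fully faithful.

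If $E$ is a test complex, then $E(\iota M)$ has the form~\eqref{eq:matrices} with matrices which do not depend on $M$. Their product is zero, as one sees for $M=A$. So $\clD$ is of finite type if $\iota\clD$ is.

For the converse, it remains to express the exactness of~\eqref{eq:matrices} by a test complex. Choose $u<v<z<w$ with $a_{vu}=b$, $n_z=0$, $a_{wv}=c$ and $a_{wu}=0$. Then $\{u,v,w\}$ and $\{u,z,w\}$ are faces, and we have the test complex
\[
P^{\{u\}}\xrightarrow{\left(\begin{smallmatrix}1\\1\\1\end{smallmatrix}\right)}
P^{\{u,v\}}\oplus P^{\{u,z\}}\oplus P^{\{u,w\}}
\xrightarrow{\left(\begin{smallmatrix}1&0&-1\\0&1&-1\end{smallmatrix}\right)}
P^{\{u,v,w\}}\oplus P^{\{u,z,w\}}.
\]
Its value at $\iota M$ is $M^l\to M^m\oplus M^n\to M^n\oplus M^n$, with the maps $\xi\mapsto(b\xi,0)$ and $(\eta,\zeta)\mapsto(c\eta-\zeta,-\zeta)$. The middle cohomology is that of~\eqref{eq:matrices}.
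\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
Put $\Y_A=\Phi^{-1}(\R)$, and let $\Phi_A$ be $\Phi$ followed by a quasi-inverse of $\iota$. Then $\Phi_A^{-1}(\clD)=\Phi^{-1}(\iota\clD)$, and we apply Theorem~\ref{thm:transfer} and Lemma~\ref{lem:encode}. Taking preimages preserves and reflects inclusions because $\Phi_A$ is essentially surjective.
\end{proof}

\section{Undecidability of the extension closure}
\label{sec:undecidable}

Over $\Q[x_1,\dots,x_n]$, one can decide whether a perfect complex lies in the thick subcategory generated by another one. By~\cite{Nee92} this amounts to comparing supports. For the closure under extensions and summands alone, the situation is different.

\begin{theorem}\label{thm:undecidable}
Let $R=\Q[x_1,\dots,x_{24}]$.
\begin{enumerate}
\item No algorithm decides, given perfect complexes $C$ and $D$, whether $D\in\ext C$. Equivalently, inclusion between the compactly generated classes $C^\top$ and $D^\top$ is undecidable.
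\item No algorithm decides, given presentation matrices of $R$-modules $M$ and $L$, whether $M$ is a summand of a module having a finite filtration with all factors isomorphic to $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the theorem of Adian and Rabin~\cite{Adian,Rabin}, no algorithm decides whether a finitely presented group $G$ is trivial. We reduce this problem to each of ours.

(i) From a finite presentation of $G$ one constructs a finite connected simplicial complex $\Delta$ of dimension at most $2$ with fundamental group $G$. We take $\m=(x_1,\dots,x_{24})$ and $y_i=\sum_{j=1}^{24}i^{j-1}x_j$. Any $24$ of these linear forms are linearly independent. The functor $N$ of Lemma~\ref{lem:N} is obtained from finitely many syzygy computations, so it can be computed.

Let $\clD\subseteq\Rep_\Q\Delta$ consist of the representations $W$ such that all structure maps are bijective and the map
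\[ \bigoplus_vW_v\la\bigoplus_{u<v,\ \{u,v\}\in\Delta}W_{\{u,v\}},\qquad(w_v)\mapsto(w_v-w_u), \]
is injective. This class is defined by an explicit finite set $\mathcal E$ of test complexes. The first condition says that $W$ is a local system on $\Delta$, that is, a $\Q G$-module. The second says that this module has no non-zero $G$-invariants. So $\clD=0$ if $G$ is trivial. If $G$ is non-trivial, then $\clD\ne0$: we can take $\Q G$ if $G$ is infinite, and its augmentation ideal if $G$ is finite.

Fix a vertex $v$ and put
\[ C=\bigoplus_{\sigma\in\Delta}\big(\Sigma N_\sigma\oplus\Sigma^{-1}N_\sigma\big)\oplus\bigoplus_{E\in\mathcal E}E(N),\qquad D=N_{\{v\}}. \]
Then $C^\top=\Phi^{-1}(\clD)$ by Lemma~\ref{lem:lift}(i). If $G$ is trivial, then $C^\top\subseteq D^\top$, so $D\in\ext C$ by Proposition~\ref{prop:known}(i). If $G$ is non-trivial, pick $0\ne W\in\clD$. Then $W_v\ne0$ because $\Delta$ is connected. By Proposition~\ref{prop:PhiT}, the object $Y=T(W)$ lies in $C^\top$ but not in $D^\top$. So $D\notin\ext C$.

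(ii) Both $C$ and $D$ lie in $\Der^{\ge-3}$. Given a perfect complex $B\in\Der^{\ge-3}$, represent it by a bounded complex $P$ of finitely generated projective modules and put $\Omega B=\Coker(P^{-4}\to P^{-3})$. This module is determined by $B$ up to projective summands. We put $M=\Omega D$ and $L=\Omega C\oplus R$. Presentations of both can be computed. The condition in the statement means that $M\in\ext L$, and we claim that this holds if and only if $G$ is trivial.

A triangle $B'\to B\to B''\to\Sigma B'$ of perfect complexes in $\Der^{\ge-3}$ can be represented by a degreewise split short exact sequence of complexes of projectives. Since $H^{-4}(B'')=0$, it yields an exact sequence $0\to\Omega B'\to\Omega B\to\Omega B''\to0$. As $\ext L$ contains all finitely generated projectives, it follows that $\Omega B\in\ext L$ for every $B\in\ext C$. So $M\in\ext L$ if $G$ is trivial.

Suppose that $G$ is non-trivial, and let $Y=T(W)$ be as in (i). Recall that $Y\in\Der^{\ge4}$. For $B$ and $P$ as above, brutal truncation gives a triangle
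\[ P^{\ge-2}\la B\la\Sigma^3\Omega B\la\Sigma P^{\ge-2}, \]
and $P^{\ge-2}\otimes Y\in\Der^{\ge2}$. Hence $H^0(B\Lo Y)\cong H^3(\Omega B\Lo Y)$. We also have $H^3(Y)=0$. So the half exact functor $H^3(-\Lo Y)$ vanishes on $L$, and hence on $\ext L$, but it does not vanish on $M$. Therefore $M\notin\ext L$.
\end{proof}

Our construction needs enough depth to separate degree $0$ from the rest of the cohomology, so it says nothing about rings of small dimension. We end with the problem which this leaves open.

\begin{question}
What is the least $n$ such that $\Der(k[x_1,\dots,x_n])$, for a field $k$, contains a TTF class which is not compactly generated?
\end{question}

\end{document}
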